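\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}

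\title{Berkovich spaces over valued fields of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a variety over a nontrivially valued field of any rank we attach a locally compact Hausdorff space of valuations, equal to the Berkovich analytification in rank one. When the value group is countable, geometrically connected varieties give path connected spaces. When the field has a countable dense subset, the space is locally contractible and has the homotopy type of a finite simplicial complex. For a multistage semistable degeneration, this is the dual complex of the closed fiber. Paths and homotopies are parametrized by the real unit interval throughout. We also show that the Euclidean Hahn analytification of Foster and Ranganathan, which was proposed for this role, is disconnected in rank at least two.
\end{abstract}

\maketitle

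\section{Introduction}

Much of the strength of non-Archimedean geometry over a rank-$1$ field comes from ordinary topology. Berkovich's analytification of a connected variety is locally compact, Hausdorff and path connected~\cite{Ber90}, which explains why tropical varieties are connected~\cite{EKL}. For a semistable degeneration, it retracts onto the dual complex~\cite{Ber99}. Hrushovski and Loeser proved that for every quasi-projective variety it is locally contractible and retracts onto a finite simplicial complex~\cite{HL}.

Valuations of higher rank arise from higher local fields~\cite{Ban} and from degenerations carried out in several stages~\cite{FR2}. Their value groups are disconnected, and the known tameness statements are model theoretic: paths and homotopies are definable maps from intervals in the value group~\cite{HL}. Foster and Ranganathan~\cite{FR} sought an analytification that is path connected in the usual sense. They considered valuations with values in the lexicographically ordered group $\RR^{(k)}$, and gave this group its Euclidean topology.

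In this paper we construct an analytification in every rank, finite or infinite, and prove for it the results of the first paragraph, under countability hypotheses which cannot be dropped. A new construction is needed, because the Euclidean space of~\cite{FR} turns out to be disconnected. The results are stated in Section~\ref{sec:main}.

\subsection{The analytification}\label{sec:def}
Let $K$ be a field with a nontrivial valuation $\nu$, and put $\Gamma=\nu(K^\times)\otimes\QQ$. A \emph{variety} is a separated scheme of finite type over a field. An ordered abelian group $\Gamma'\supset\Gamma$ is \emph{tight} over $\Gamma$ if every positive element of $\Gamma'$ lies between two positive elements of $\Gamma$.

\begin{definition}\label{def:an}
The \emph{analytification} $X^\an$ of a $K$-variety $X$ is the set of pairs $(\xi,v)$, where $\xi$ is a point of the scheme $X$ and $v$ is an equivalence class of valuations on $\kappa(\xi)$ extending $\nu$, such that $v(\kappa(\xi)^\times)\otimes\QQ$ is tight over $\Gamma$. Its topology is generated by the sets
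\[
\{(\xi,v):\ \xi\in U,\ v(f)<v(g)\},\qquad U\subset X\text{ open},\quad f,g\in\mathscr O_X(U).
\]
\end{definition}

The construction is functorial in $X$. If $\Gamma\subset\RR$, the tight extensions of $\Gamma$ are the Archimedean ones, and $X^\an$ is the Berkovich analytification of $X$ over the completion of $K$.

\begin{remark}{\bf (The interval).}
In higher rank, a tight extension may have more convex subgroups than $\Gamma$, and this is what fills the gaps in the value group. The segment in $(\mathbb A^1)^\an$ from the Gauss point to the origin is the Dedekind completion of $\Gamma_{\geq0}\cup\{\infty\}$. If $\Gamma$ is countable, this is homeomorphic to $[0,1]$ by Cantor's theorem on countable dense orders, although addition need not extend to it.
\end{remark}

We call $K$ \emph{second countable} if it has a countable subset that is dense in the valuation topology. This implies that $\Gamma$ is countable. Examples are countable fields with arbitrary nontrivial valuations, and their completions. Every variety over $K$ is defined over such a subfield.

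\subsection{Main results}\label{sec:main}
The first theorem applies, in particular, to all higher local fields.

\begin{mainthm}\label{thm:A}
Let $X$ be a $K$-variety. Then $X^\an$ is locally compact and Hausdorff, and it is compact if $X$ is proper. If $\Gamma$ is countable, then $X^\an$ is locally path connected, and it is path connected when $X$ is geometrically connected.
\end{mainthm}

Our central result determines the local and global homotopy type.

\begin{mainthm}\label{thm:B}
Let $K$ be second countable, of arbitrary rank, and let $X$ be a $K$-variety. Then $X^\an$ is metrizable, has a basis of contractible open sets, and is homotopy equivalent to a finite simplicial complex. If $X$ is quasi-projective, there is a strong deformation retraction $X^\an\times[0,1]\to X^\an$ onto a subspace homeomorphic to a finite simplicial complex of dimension at most $\dim X$.
\end{mainthm}

The homotopy type can be computed by specializing the equations of $X$ to a rank-$1$ field (Theorem~\ref{thm:transfer}). This has the following consequence for multistage degenerations. A scheme over a valuation ring $R$ is \emph{strictly semistable} if it is Zariski locally \'etale over schemes $\Spec R[z_0,\dots,z_d]/(z_0\cdots z_r-\varpi)$, with $\varpi\in R$ a nonzero nonunit.

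\begin{mainthm}\label{thm:C}
Let $K$ be algebraically closed and second countable, and let $\mathscr X$ be a projective strictly semistable scheme over its valuation ring. Then $(\mathscr X_K)^\an$ is homotopy equivalent to the dual complex of the closed fiber of $\mathscr X$.
\end{mainthm}

The last theorem accounts for the choice of definition and for the hypothesis on $K$.

\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $K$ carry a valuation of rank at least two with values in $\RR^{(k)}$. The Euclidean Hahn analytification $X^\fH_\#$ of every affine $K$-variety $X$ of positive dimension is disconnected.
\item Over $\QQ_p((t))$ with its rank-$2$ valuation, $(\PP^2)^\an$ does not have the homotopy type of a CW complex.
\end{enumerate}
\end{mainthm}

Part (1) contradicts the first assertion of~\cite[Theorem C]{FR}. The connectivity of tropical varieties stated in that paper is unaffected; see Remark~\ref{rem:gap}. We do not determine the higher homotopy groups, or the fundamental group, over fields such as $\QQ_p((t))$.

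\begin{remark}{\bf (Relation to earlier work).}
The deep input is the definable retraction of Hrushovski and Loeser, which exists over every valued field. They pass from it to ordinary topology when the value group lies in $\RR$~\cite[Chapter 14]{HL}, and our contribution is to make this passage in general. Cubides Kovacsics, Edmundo and Ye~\cite{CEY} obtain cohomological results in arbitrary rank from a spectral space of types. Extracting a compact Hausdorff space from a normal spectral space is a classical idea~\cite{CC}, used in o-minimal geometry in~\cite{BF}, and Proposition~\ref{prop:compact} is an instance of it. Second countability appears in rank one in~\cite{HLP}. Amini and Iriarte~\cite{AI} study a different space of higher rank valuations, over a trivially valued field.
\end{remark}

The proof of Theorem~\ref{thm:B} has three steps. We first show that continuous definable maps of stable completions induce continuous maps of analytifications. This does not yet produce homotopies, because analytification does not commute with products: a definable homotopy gives a map whose source is a family of arcs over $X^\an$, and the arc over $x$ is built from the value group of $x$. The second step trivializes this family. The third uses the same trivialization to turn the skeleton, a polyhedron over $\Gamma$, into an ordinary polyhedron. These steps occupy Section~\ref{sec:tame}. Section~\ref{sec:comparison} compares $X^\an$ with the Berkovich and Hahn analytifications, and Section~\ref{sec:last} treats tropicalization and Theorem~\ref{thm:D}(2).

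\section{Analytification and tameness theorems}\label{sec:tame}

\subsection{Definable sets and their analytifications}\label{sec:types}
Fix a large saturated algebraically closed valued extension $(\UU,v)$ of $K$. We write $\Gamma(L)$ for the divisible hull of the value group of a subfield $L\subset \UU$, and $[0,\infty]$ for the interval in $\Gamma(\UU)\cup\{\infty\}$. The symbol $[0,1]$ always denotes the real interval. \emph{Definable} means definable with parameters in $K$, unless another field is named. Note that the elements of $\Gamma$ are definable.

Let $Y=\PP^N\times[0,\infty]^n$. For a homogeneous $f\in K[X_0,\dots,X_N]$, put
\[
\langle f\rangle(a)=v(f(a))-\deg f\cdot\min_i v(a_i).
\]
A \emph{basic function} on $Y$ is a function
\[
\alpha(a,t)=\langle f\rangle(a)+m_1t_1+\dots+m_nt_n+\gamma,\qquad m_i\in\ZZ_{\geq0},\quad\gamma\in\Gamma,
\]
where $0\cdot\infty=0$. Basic functions are closed under addition, each is bounded below by an element of $\Gamma$, and the constant $\infty$ is basic.

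For a definable set $D\subset Y$, let $S(D)$ be the compact Stone space of types over $K$ on $D$. For a type $x$, let $\Gamma_x$ be the ordered $\QQ$-vector space spanned by the finite values $\alpha(x)$ of basic functions at a realization of $x$. We use two standard consequences of quantifier elimination. Every definable subset of $Y$ is a Boolean combination of sets $\{\alpha<\beta\}$ with $\alpha,\beta$ basic. Every definable function to the value group takes, at a realization of $x$, a value in $\Gamma_x$.

Define
\[
D^\an=\{x\in S(D):\ \Gamma_x\text{ is tight over }\Gamma\},
\]
with the topology generated by the sets $\{\alpha<\beta\}$.

For a locally closed subvariety of $\PP^N$ this agrees with Definition~\ref{def:an}. Indeed, a type on $\PP^N$ is a scheme theoretic point together with a valuation on its residue field extending $\nu$. Locally, an inequality between valuations of regular functions becomes $\langle f\rangle<\langle g\rangle$ after clearing denominators. Conversely, if $f$ and $g$ have degrees $d$ and $e$, then $\langle f\rangle+\gamma<\langle g\rangle$ says that
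\[
\min_i v(fX_i^e)+\gamma<\min_j v(gX_j^d).
\]
This condition is open in Definition~\ref{def:an}, since a multiple of $\gamma$ is the valuation of a constant.

Given a divisible ordered group $\Gamma'\supset\Gamma$, let $H$ be the convex hull of $\Gamma$ in $\Gamma'$, and let $H_0$ be the subgroup of elements smaller in absolute value than every positive element of $\Gamma$. Define the \emph{standard part} $\st(\delta)$ to be the class of $\delta$ in $H/H_0$ if $\delta\in H$, and $\infty$ if $\delta>H$. This map is additive and weakly increasing, and $H/H_0$ is tight over $\Gamma$.

Let $(a,t)$ realize $x\in S(Y)$. Normalize $a$ so that one coordinate is $1$ and all have nonnegative valuation. Then $\st\circ v$ is a valuation on the ring $K[a]$. Together with $\st(t)$ it defines a point $\red(x)\in Y^\an$, at which each basic function $\alpha$ has the value $\st\alpha(x)$. Thus
\begin{equation}\label{eq:red}
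\alpha(\red x)<\beta(\red x)\iff \alpha(x)+\gamma<\beta(x)\text{ and }\alpha(x)<\gamma'\text{ for some }\gamma,\gamma'\in\Gamma_{>0}.
\end{equation}

\begin{proposition}\label{prop:compact}
The map $\red:S(Y)\to Y^\an$ is continuous and fixes every point of $Y^\an$. The space $Y^\an$ is compact and Hausdorff.
\end{proposition}

\begin{proof}
Continuity follows from \eqref{eq:red}, and $\st$ is the identity on a tight group. So $Y^\an$ is a continuous image of a compact space. If $x\neq y$ in $Y^\an$, we may assume that $\alpha(x)<\beta(x)$ and $\alpha(y)\geq\beta(y)$. If $\beta(y)$ is finite, choose $\gamma\in\Gamma_{>0}$ with $\alpha(x)+\gamma<\beta(x)$. The sets $\{\alpha+\gamma<\beta\}$ and $\{\beta<\alpha+\gamma\}$ then separate $x$ from $y$. Otherwise $\alpha(y)=\infty$, and we use $\{\alpha<\gamma\}$ and $\{\gamma<\alpha\}$ for some $\gamma\in\Gamma$ exceeding $\alpha(x)$.
\end{proof}

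\begin{corollary}\label{cor:lch}
For every variety $X$, the space $X^\an$ is locally compact and Hausdorff. It is compact if $X$ is proper.
\end{corollary}

\begin{proof}
If $X$ is locally closed, respectively closed, in $\PP^N$, then so is $X^\an$ in $(\PP^N)^\an$. In general, Chow's lemma gives a projective surjection $X'\to X$ with $X'$ quasi-projective, and projective if $X$ is proper. The map $X'^\an\to X^\an$ is surjective, because valuations extend to finite field extensions. Over an affine open $U\subset X$, the morphism is the restriction over $U$ of a morphism of projective varieties. Hence $X'^\an\to X^\an$ is closed with compact fibers, and the assertions pass from $X'$ to $X$.
\end{proof}

\subsection{Realizing maps of stable completions}
We recall some notions from~\cite[Chapters 2 and 3]{HL}. A \emph{model} is a small algebraically closed subfield $L\subset\UU$ containing $K$. The \emph{stable completion} $\wh D$ of $D\subset Y$ is a pro-definable set containing $D$. Its $L$-points are the $L$-definable types $q$ on $D$ that are orthogonal to the value group. In particular, a realization of the restriction $q|L$ does not enlarge $\Gamma(L)$. We have $\wh Y=\wh{\PP^N}\times[0,\infty]^n$. The topology is generated by the conditions that a basic function, with coefficients in $\UU$, lie in an open interval. Here and below, the intervals $(\lambda,\infty]$ count as open.

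We use the following theorem of Haskell, Hrushovski and Macpherson (\cite[Theorem 12.18]{HHM}, \cite[Theorem 2.9.2]{HL}). \emph{If $L$ is a maximally complete model, $a\in\PP^N(\UU)$, and $\Gamma(L(a))=\Gamma(L)$, then the type of $a$ over $L$ is $q|L$ for some $q\in\wh{\PP^N}(L)$.}

Say that $b\in Y(\UU)$ is \emph{near} $q\in\wh Y(L)$ if, for each basic function $\alpha$ over $L$, every $L$-definable open interval containing $\alpha(q)$ contains $\alpha(b)$.

\begin{lemma}\label{lem:near}
Let $\varphi$ be a continuous pro-definable function from $\wh D$ to the value group with $\infty$ adjoined. Let $q\in\wh D(L)$, and let $b\in D(\UU)$ be near $q$. Then every $L$-definable open interval $J$ containing $\varphi(q)$ contains $\varphi(b)$. If $b$ realizes $q|L$, then $\varphi(b)=\varphi(q)$.
\end{lemma}

\begin{proof}
By continuity there is a set $W_c$, given by finitely many conditions $\alpha_i\in J_i$ with parameters $c$ in $\UU$, such that $q\in\wh{W_c}$ and $\varphi(D\cap W_c)\subset J$. Both requirements are $L$-definable conditions on $c$, the first because $q$ is an $L$-definable type. Since $L$ is an elementary substructure of $\UU$, we may take $c$ in $L$. Then $b\in W_c$, so $\varphi(b)\in J$. If $b$ realizes $q|L$, then $b$ is near $q$, and both $\varphi(b)$ and $\varphi(q)$ lie in $\Gamma(L)\cup\{\infty\}$. They are therefore equal.
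\end{proof}

By a \emph{morphism} $G:\wh D\to\wh{D'}$ we mean a continuous map that is pro-definable over $K$. For $x\in D^\an$ realized by $b$, let $G^\an(x)$ be the restriction of the type $G(b)$ to $K$.

\begin{proposition}\label{prop:functor}
This defines a continuous map $G^\an:D^\an\to D'^\an$, and $(G'\circ G)^\an=G'^\an\circ G^\an$.
\end{proposition}

\begin{proof}
For a basic function $\alpha$ on $D'$, put $\varphi_\alpha=\alpha\circ G$. Its restriction to $D$ is a definable function, and $\alpha(G^\an x)=\varphi_\alpha(b)\in\Gamma_x\cup\{\infty\}$. Hence $G^\an(x)$ depends only on $x$, and its group is tight. Take a model $L$ over which $b$ is defined, and let $b'$ realize $G(b)|L$. Then $b'$ realizes $G^\an(x)$, and Lemma~\ref{lem:near} shows that every basic function has the same value at $G'(b')$ and at $G'(G(b))$. This proves the formula for a composite.

For continuity, let $E=\{b\in D:\varphi_\alpha(b)\geq\varphi_\beta(b)\}$. We must show that $E^\an$ is closed in $D^\an$. The set $\red(S(E))$ contains $E^\an$ and is closed in $Y^\an$ by Proposition~\ref{prop:compact}. So it suffices to prove that
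\[
x\in S(E)\ \text{ and }\ \red(x)\in D^\an\quad\Longrightarrow\quad\red(x)\in E^\an.
\]
We do this by finding a point of $\wh D$ that restricts to $\red(x)$ and has a realization of $x$ near it.

Realize $x$ by $b=(a,t)$ in a maximally complete model $M$. Form the subgroups $H_0\subset H\subset\Gamma(M)$ as above, and choose a $\QQ$-subspace $\Lambda\supset\Gamma$ with $H=\Lambda\oplus H_0$. We regard $\st$ as taking values in $\Lambda\cup\{\infty\}$, so that it is the identity on $\Lambda$. Let $L$ be maximal among the subfields of $M$ that contain $K$ and have value group inside $\Lambda$. By maximality, $L$ is algebraically closed. Its value group is $\Lambda$: if $v(c)\in\Lambda\setminus\Gamma(L)$, then $L(c)$ has value group $\Gamma(L)\oplus\ZZ v(c)\subset\Lambda$. Finally, $L$ is maximally complete. Otherwise some pseudo-Cauchy sequence in $L$ has no pseudo-limit in $L$. It is of transcendental type, so a pseudo-limit in $M$ generates a proper immediate extension of $L$~\cite{Kap}, contrary to maximality.

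With $a$ normalized as before, $\st\circ v$ is a valuation on the ring $L[a]$ that extends the valuation of $L$ and takes values in $\Gamma(L)\cup\{\infty\}$. By the theorem recalled above, it defines, together with $\st(t)$, a point $q\in\wh Y(L)$. Each basic function over $L$ takes at $q$ the standard part of its value at $b$. Hence $b$ is near $q$, and $q$ restricts to $\red(x)$ over $K$. In particular $q\in\wh D(L)$.

If $\varphi_\alpha(q)<\varphi_\beta(q)$, an element of $\Lambda$ lies strictly between these values, and Lemma~\ref{lem:near} gives $\varphi_\alpha(b)<\varphi_\beta(b)$. This contradicts $b\in E$. So $\varphi_\alpha(q)\geq\varphi_\beta(q)$. By the last assertion of the lemma, any realization of $q|L$ lies in $E$. Thus $\red(x)\in E^\an$.
\end{proof}

\subsection{Straightening the interval}
Consider the projection
\[
p:(Y\times[0,\infty])^\an\longrightarrow Y^\an,
\]
and write $t$ for the new coordinate. The loci $t=0$ and $t=\infty$ are the images of continuous sections $s_0$ and $s_\infty$.

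\begin{proposition}\label{prop:straight}
Suppose that $\Gamma$ is countable. The fiber $p^{-1}(x)$ is an arc from $s_0(x)$ to $s_\infty(x)$, ordered by $t$. If $K$ is second countable, or if $N=0$, there is a continuous function $\mu$, strictly increasing on each fiber, for which
\[
(p,\mu):(Y\times[0,\infty])^\an\longrightarrow Y^\an\times[0,1]
\]
is a homeomorphism.
\end{proposition}

\begin{proof}
A type over $x$ is determined by the position of $t$ relative to $\Gamma_x\cup\{\infty\}$. If $t\in\Gamma_x\cup\{\infty\}$, its group is $\Gamma_x$, which is tight. If $t$ is finite and larger than $\Gamma_x$, or is immediately to one side of an element of $\Gamma_x$, its group is not tight. In the remaining case, $t$ fills a gap of $\Gamma_x$. Every positive element of $\Gamma_x+\QQ t$ then lies between positive elements of $\Gamma_x$, so this group is tight. Hence $p^{-1}(x)$ is the Dedekind completion of $(\Gamma_x)_{\geq0}\cup\{\infty\}$. The sets $\{\alpha<\beta\}$ induce the order topology on it. As $\Gamma_x/\Gamma$ has finite dimension over $\QQ$, the group $\Gamma_x$ is countable, and the fiber is an arc.

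Under either additional hypothesis, there is a countable set $\mathcal B$ of basic functions on $Y$ with the following property:
\begin{equation}\label{eq:dense}
\text{for every basic $\alpha$ and every $\gamma\in\Gamma$, some $\alpha_0\in\mathcal B$ satisfies }\min(\alpha,\gamma)=\min(\alpha_0,\gamma).
\end{equation}
For $N=0$, take all basic functions. For second countable $K$, take those whose polynomials have coefficients in a countable dense subset.

We build $\mu$ as a weighted sum, in the manner of a Whitney map~\cite{Whi}. Fix an order isomorphism $\theta:\Gamma\to\QQ\cap(0,1)$. For $\delta$ in an ordered extension of $\Gamma$, or $\delta=\infty$, put
\[
\theta(\delta)=\sup\{\theta(\gamma):\gamma<\delta\}=\inf\{\theta(\gamma):\gamma>\delta\},
\]
the bounds being taken in $[0,1]$. For basic functions $\alpha,\beta$, the two formulas show that $\theta(\beta-\alpha)$ is both lower and upper semicontinuous on the open set $\{\alpha<\infty\}$. For $\alpha,\beta\in\mathcal B$ and an integer $m\geq1$, set
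\[
u_{\alpha,\beta,m}=\bigl(1-\theta(\alpha)\bigr)\,\theta(mt+\beta-\alpha)
\]
where $\alpha<\infty$, and $u_{\alpha,\beta,m}=0$ where $\alpha=\infty$. The first factor is continuous everywhere and vanishes where $\alpha=\infty$. So $u_{\alpha,\beta,m}$ is a continuous function to $[0,1]$. It is weakly increasing on each fiber.

These functions separate the points of each fiber. Given $y<y'$ over $x$, choose $\delta,\delta'\in\Gamma_x$ with $y\leq\delta<\delta'\leq y'$. By \eqref{eq:dense} and tightness, we can write $m\delta=\alpha(x)-\beta(x)$ with $\alpha,\beta\in\mathcal B$ finite at $x$. Tightness also gives $\theta(\alpha(x))<1$, and an element $\gamma\in\Gamma$ with $0<\gamma\leq m(\delta'-\delta)$. The second factor of $u_{\alpha,\beta,m}$ is at most $\theta(0)$ at $y$ and at least $\theta(\gamma)$ at $y'$.

Enumerate these functions as $u_1,u_2,\dots$, and put
\[
u=\sum_i2^{-i}u_i,\qquad \mu=\frac{u-u\circ s_0\circ p}{u\circ s_\infty\circ p-u\circ s_0\circ p}.
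\]
Then $\mu$ is continuous and increases strictly from $0$ to $1$ along each fiber. Hence $(p,\mu)$ is a continuous bijection between compact Hausdorff spaces.
\end{proof}

A \emph{generalized interval} is obtained by gluing finitely many copies of $[0,\infty]$ end to end, each with either orientation. A \emph{definable homotopy} between morphisms $\wh D\to\wh{D'}$ is one parametrized by a generalized interval. It amounts to finitely many morphisms $\wh D\times[0,\infty]\to\wh{D'}$ that agree at consecutive ends. Since $(D\times[0,\infty])^\an=p^{-1}(D^\an)$, Propositions~\ref{prop:functor} and~\ref{prop:straight} give the following.

\begin{corollary}\label{cor:homotopy}
Let $G_0,G_1:\wh D\to\wh{D'}$ be definably homotopic. If $\Gamma$ is countable, then $G_0^\an(x)$ and $G_1^\an(x)$ are joined by a path for every $x\in D^\an$. If $K$ is second countable, then $G_0^\an$ and $G_1^\an$ are homotopic.\qed
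\end{corollary}

\subsection{Polyhedra over the value group}
The next proof follows the usual triangulation argument by cell decomposition~\cite[Chapter 8]{vdD}, with $\mu$ in place of the last coordinate. We sort the coordinates first, in order to keep the cells continuous at infinity.

\begin{proposition}\label{prop:triangulate}
Suppose that $\Gamma$ is countable. Let $A_1,\dots,A_l\subset[0,\infty]^n$ be definable sets, stable under a group $\mathfrak G$ of permutations of the coordinates. Then $([0,\infty]^n)^\an/\mathfrak G$ is homeomorphic to a finite simplicial complex in which each $A_i^\an/\mathfrak G$ is a union of open simplices of dimension at most $\dim A_i$.

If the $A_i$ are given by fixed formulas with a parameter $c\in\Gamma^m$, the complex and these unions can be chosen to depend only on the truth values of finitely many $\QQ$-linear inequalities in $c$, and not otherwise on $c$ or $\Gamma$.
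\end{proposition}

\begin{proof}
We first triangulate $C_n^\an$, where $C_n=\{0=t_0\leq t_1\leq\dots\leq t_n\leq\infty\}$, compatibly with finitely many definable subsets $A_i\subset C_n$. We induct on $n$, the case $n=0$ being a point.

Write $t'=(t_1,\dots,t_{n-1})$. Where $t_n$ is finite, each inequality in the definition of the $A_i$ is either a condition on $t'$ or compares $t_n$ with a $\QQ$-affine function $\lambda(t')$. To each such $\lambda$ attach the function on $C_{n-1}$ equal to $\max(t_{n-1},\lambda(t'))$ if $t_{n-1}<\infty$, and to $\infty$ otherwise. It is continuous, since all coordinates are finite where $t_{n-1}$ is, and since it is bounded below by $t_{n-1}$. Add the functions $t_{n-1}$ and $\infty$, and sort pointwise. We obtain continuous definable functions
\[
t_{n-1}=\xi_0\leq\xi_1\leq\dots\leq\xi_r=\infty
\]
on $C_{n-1}$. Put $Z_j=\{\xi_{j-1}=\xi_j\}$. Each $A_i$ is a finite union of graphs $\{t'\in B,\ t_n=\xi_j(t')\}$ and bands $\{t'\in B,\ \xi_{j-1}(t')<t_n<\xi_j(t')\}$, with $B$ definable, and disjoint from $Z_j$ in the case of a band.

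Triangulate $C_{n-1}^\an$ compatibly with all the sets $B$ and $Z_j$. Composing the section induced by $\xi_j$ with the function $\mu$ of Proposition~\ref{prop:straight} gives a continuous real function $e_j$ on $C_{n-1}^\an$. The map $(p,\mu)$ identifies $C_n^\an$ with $\{(y,u):e_0(y)\leq u\leq e_r(y)\}$, and carries graphs and bands to graphs and bands. The set $Z_j^\an=\{e_{j-1}=e_j\}$ is closed, hence a subcomplex. After a barycentric subdivision there is a function $w_j\geq0$, affine on each simplex, whose zero set is $Z_j^\an$. Put $W_j=w_1+\dots+w_j$, with $W_0=0$.

Map each segment $[e_{j-1}(y),e_j(y)]$ affinely onto $[W_{j-1}(y),W_j(y)]$. This gives a homeomorphism between the $j$th closed bands, since both are the quotient of the compact space $C_{n-1}^\an\times[0,1]$ by the same relation. We get a homeomorphism
\[
C_n^\an\cong\{(y,u):0\leq u\leq W_r(y)\}.
\]
The right side is a polytopal complex whose open cells are the graphs and bands over open simplices. Its barycentric subdivision is the required triangulation. The dimension bound follows inductively, since a graph over $B$ has dimension $\dim B$ and a band has dimension $\dim B+1$.

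For the cube, triangulate $C_n^\an$ compatibly with the walls $\{t_i=t_{i+1}\}$ and with all the sets $\sigma^{-1}A_i\cap C_n$, for $\sigma\in S_n$. Each $S_n$-orbit in $([0,\infty]^n)^\an$ meets $C_n^\an$ in exactly one point, and the stabilizer of that point is constant on open simplices. So the quotient by $\mathfrak G$ consists of finitely many copies of $C_n^\an$, glued along subcomplexes by identity maps. It becomes simplicial after barycentric subdivision.

Finally, by quantifier elimination for divisible ordered abelian groups, the formulas for $\xi_j$, $B$ and $Z_j$ at every stage can be chosen independently of $c$ and $\Gamma$. At the stage $n=0$ they are finitely many conditions on $c$. The complexes are built from the truth values of these conditions alone.
\end{proof}

\subsection{Retraction onto a skeleton}
We use the main theorem of Hrushovski and Loeser in the following form. See also~\cite[Section 2]{DHLY} for a summary.

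\begin{theorem}[{\cite[Theorem 11.1.1 and Section 11.7]{HL}}]\label{thm:HL}
Let $V$ be a quasi-projective $K$-variety, with definable subsets $D_1,\dots,D_l$. There is a definable homotopy $(H_t)$ from the identity of $\wh V$ to a morphism $\rho$ such that:
\begin{enumerate}[\rm(1)]
\item $H_t\circ\rho=\rho=\rho\circ H_t$ for all $t$;
\item each $H_t$ preserves each $\wh{D_i}$ and its complement;
\item the image of $\rho$ is definably homeomorphic to a definable set $P\subset[0,\infty]^w$, for some finite definable set $w$.
\end{enumerate}
If $V$ varies in a family over a base field with a possibly trivial valuation, these data can be chosen uniformly pro-definably in the parameter.
\end{theorem}

In~\cite{HL} the coordinates on $P$ may be negative. We have replaced each coordinate $t$ by the pair $(\max(t,0),\max(-t,0))$.

For the rest of this subsection, $\Gamma$ is countable and $V$ is projective. Put $r=\rho^\an$ and $\Sigma=r(V^\an)$. Then $r$ is a retraction onto $\Sigma$. The pieces of the homotopy induce continuous maps
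\[
h_1,\dots,h_m:(V\times[0,\infty])^\an\longrightarrow V^\an.
\]

\begin{lemma}\label{lem:properties}
We have $r\circ h_j=r\circ p$. A point $h_j(y)$ lies in $D_i^\an$ if and only if $p(y)$ does. If $p(y)\in\Sigma$, then $h_j(y)=p(y)$.
\end{lemma}

\begin{proof}
The first two assertions follow from (1), (2) and Proposition~\ref{prop:functor}, as does the identity $h_j\circ(\rho\times\id)^\an=r\circ p$. For $x\in\Sigma$, the map $(\rho\times\id)^\an$ sends the arc $p^{-1}(x)$ to itself and fixes its endpoints, so it is onto this arc. The identity now shows that $h_j$ has constant value $x$ there.
\end{proof}

\begin{proposition}\label{prop:skeleton}
The space $\Sigma$ is homeomorphic to a finite simplicial complex of dimension at most $\dim V$, in which each $\Sigma\cap D_i^\an$ is a union of open simplices.
\end{proposition}

\begin{proof}
Let $\bar K\subset\UU$ be the algebraic closure of $K$. It has the same group $\Gamma$. Restriction of types is a continuous surjection $V_{\bar K}^\an\to V^\an$ that commutes with $r$. Its fibers are the orbits of the group $\mathfrak D$ of valued field automorphisms of $\bar K$ over $K$.

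Over $\bar K$ we can enumerate $w$, and $\mathfrak D$ acts on it through a permutation group $\mathfrak G$. By (3) there are morphisms $\rho':\wh V\to P$ and $\iota:P\to\wh V$ over $\bar K$ with $\rho'\iota=\id$ and $\iota\rho'=\rho$. They identify $P^\an$ with the compact set $\Sigma_{\bar K}=r(V_{\bar K}^\an)$. This identification is $\mathfrak D$-equivariant, because the homeomorphism in (3) is defined over $K$. So we have a continuous bijection $P^\an/\mathfrak G\to\Sigma$, which is a homeomorphism by compactness.

Apply Proposition~\ref{prop:triangulate} to $P$ and to the definable sets $\iota^{-1}(\wh{D_i})$. Being compact, $P^\an/\mathfrak G$ is a subcomplex. It remains to bound $\dim P$. Let $t\in P(\UU)$, and let $b$ realize $\iota(t)$ over a model where $t$ is defined. Lemma~\ref{lem:near} gives $\rho'(b)=t$, so the finite coordinates of $t$ lie in $\Gamma(\bar K(b))$. By Abhyankar's inequality, this group has dimension at most $\dim V$ over $\Gamma$.
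\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $X$ is open and dense in a projective variety $V$, and take $D_1=X$. Concatenate the maps $h_j\circ(p,\mu)^{-1}$, with the appropriate orientations. By Lemma~\ref{lem:properties}, the result is a strong deformation retraction
\[
\Phi:V^\an\times[0,1]\longrightarrow V^\an
\]
onto $\Sigma$ that preserves the fibers of $r$, each $D_i^\an$, and its complement. It retracts $X^\an$ onto $\Sigma\cap X^\an$, which is a union of open simplices. Any such union strongly deformation retracts onto the finite subcomplex of the barycentric subdivision spanned by the barycenters of its simplices. This proves the last assertion.

For local contractibility, let $x\in X^\an$, and let $W$ be a finite intersection of sets $\{\alpha<\beta\}$ in $V$ with $x\in W^\an$. Take $D_1=X$ and $D_2=W$. Let $O$ be the union of those open simplices of $\Sigma\cap X^\an$ whose closure contains $r(x)$. It is open in $\Sigma\cap X^\an$ and star-shaped about $r(x)$. The set $\Sigma\cap W^\an$ is an open union of open simplices containing $r(x)$, so it contains $O$. Thus $r^{-1}(O)$ is an open neighborhood of $x$ in $X^\an$, contained in $W^\an$. The homotopy $\Phi$ retracts it onto $O$, so it is contractible.

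Now let $X$ be arbitrary, and cover it by finitely many affine opens. Local contractibility follows at once. Property \eqref{eq:dense} and the identity $\{\alpha<\beta\}=\bigcup_{\gamma\in\Gamma}\{\min(\alpha,\gamma)<\min(\beta,\gamma)\}$ show that $X^\an$ has a countable basis. By Corollary~\ref{cor:lch} it is metrizable. It is therefore homotopy equivalent to the homotopy colimit of the intersections of the members of the cover~\cite[Proposition 4G.2]{Hat}. These finitely many intersections are analytifications of affine varieties, so $X^\an$ has the homotopy type of a finite complex.
\end{proof}

\begin{corollary}\label{cor:lpc}
If $\Gamma$ is countable, then $X^\an$ is locally path connected for every variety $X$.
\end{corollary}

\begin{proof}
The construction of the neighborhoods $r^{-1}(O)$ uses only that $\Gamma$ is countable. If $y\in r^{-1}(O)$, the restrictions of the $h_j$ to the arc $p^{-1}(y)$ form a path in $r^{-1}(O)$ from $y$ to $r(y)\in O$.
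\end{proof}

\section{Comparison results}\label{sec:comparison}

\subsection{Comparison results I: Rank one and multistage degenerations}\label{sec:transfer}
Let $F$ be the prime field of $K$, with the induced valuation. Let $K_1$ be a countable algebraically closed valued extension of $F$ of rank one. We may take $\bar F$ if $F$ is $p$-adically valued, and $\overline{F(t)}$ with a $t$-adic valuation otherwise. By quantifier elimination, every nonempty $F$-definable set has a $K_1$-point.

\begin{theorem}\label{thm:transfer}
Let $T$ be an $F$-variety and let $\mathcal X\subset T\times\PP^N$ be locally closed. Suppose that $K$ is algebraically closed and $\Gamma$ is countable, and let $\tau\in T(K)$. There is an $F$-definable set $T'\subset T$ containing $\tau$ with the following property. For every $\tau_1\in T'(K_1)$, the space $\mathcal X_\tau^\an$ and the Berkovich space $\mathcal X_{\tau_1}^\an$ have the same number of path components, and they are homotopy equivalent if $K$ is second countable.
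\end{theorem}

\begin{proof}
The last part of Theorem~\ref{thm:HL} gives a uniformly definable family of sets $P_\sigma\subset[0,\infty]^{w(\sigma)}$, for $\sigma\in T$, with $P_\sigma$ definably homotopy equivalent to $\wh{\mathcal X_\sigma}$. Enumerate $w(\tau)$ over $K$, and write $P_\tau=A_c$, where $A$ is a Boolean combination of linear inequalities with parameter $c\in\Gamma^m$. Proposition~\ref{prop:triangulate} attaches to $A$ finitely many inequalities in the parameter.

Let $T'$ consist of those $\sigma$ for which there are an enumeration of $w(\sigma)$ and a parameter $c'$, giving these inequalities the same truth values as $c$, such that $P_\sigma=A_{c'}$. This set is $F$-definable and contains $\tau$. If $\tau_1\in T'(K_1)$, the enumeration and $c'$ can be found over $K_1$, since $K_1$ is algebraically closed and nontrivially valued. Hence $P_\tau^\an$ and $P_{\tau_1}^\an$ are homeomorphic. Now apply Corollary~\ref{cor:homotopy} over $K$ and over $K_1$.
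\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollaries~\ref{cor:lch} and~\ref{cor:lpc}, only path connectivity remains. Since $X_{\bar K}^\an$ surjects onto $X^\an$, we may assume that $K$ is algebraically closed. Nonempty varieties have nonempty analytifications, so we may pass to irreducible components and then to affine opens. Thus we may assume that $X$ is irreducible and affine. Spread it out as $X=\mathcal X_\tau$. Geometric irreducibility of the fiber is a constructible condition, so we can choose $\tau_1\in T'(K_1)$ with $\mathcal X_{\tau_1}$ irreducible. Then $\mathcal X_{\tau_1}^\an$ is path connected~\cite[Chapter 3]{Ber90}, and hence so is $X^\an$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $(R,\mathfrak m)$ be the valuation ring. The projective scheme $\mathscr X$ and a finite cover by semistable charts descend to a finitely generated subring $A\subset R$. Let $\varpi_j\in A$ be the constants in these charts, and let $\mathfrak p=A\cap\mathfrak m$. By constructibility of the geometric components of the strata, there is an $h\in A\setminus\mathfrak p$ such that all geometric fibers over $V(\mathfrak p)\cap\{h\neq0\}$ have the same dual complex.

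Take $T=\Spec(A\otimes F)$, with its tautological point $\tau\in T(K)$. Consider the following $F$-definable conditions on a point of $T$: the generators of $A$ have nonnegative valuation, those of $\mathfrak p$ have positive valuation, $v(h)=0$, and $\varpi_j\neq0$ for all $j$. They hold at $\tau$, hence at some $\tau_1\in T'(K_1)$. Then $\mathcal X_{\tau_1}$ has a projective strictly semistable model with the same dual complex as $\mathscr X$. Its Berkovich space retracts onto this complex~\cite[Section 5]{Ber99}, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\subsection{Comparison results II: Hahn analytification}
Suppose that $\Gamma\subset\RR^{(k)}$ and that $X$ is affine. The points of the Hahn analytification of~\cite{FR} are the ring valuations $v_x:K[X]\to\RR^{(k)}\cup\{\infty\}$ extending $\nu$. The spaces $X^\fH$ and $X^\fH_\#$ carry the weakest topologies for which all the maps $x\mapsto v_x(f)$ are continuous, using respectively the order topology and the Euclidean topology on the target. In the latter, $\infty$ is identified with $(\infty,\dots,\infty)\in(\RR\cup\{\infty\})^k$.

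If $\RR^{(k)}$ is tight over $\Gamma$, as it is for a $k$-dimensional local field, there is a tautological continuous map $X^\fH\to X^\an$. Its image is dense, because every nonempty definable set has a $\bar K$-point. The Euclidean topology behaves quite differently.

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
As the rank is at least two, there is an $e\in K$ for which $\varepsilon=\nu(e)$ is positive and has its first nonzero coordinate in a position $j\geq2$. Choose $f\in K[X]$ transcendental over $K$ on some component of $X$, and let
\[
\Omega=\{x\in X^\fH_\#:\ v_x(f)>n\varepsilon\text{ for all }n\geq0\}.
\]
The Gauss valuations on $K(f)$ with $v(f)=(1,0,\dots,0)$ and with $v(f)=0$ extend to points of $X^\fH_\#$. So $\Omega$ is neither empty nor the whole space.

Put $m_n(x)=v_x(f-e^n)$. On $\Omega$ we have $m_n=n\varepsilon$ for all $n\geq0$. If $x\notin\Omega$, then $m_n(x)=v_x(f)<n\varepsilon$ for large $n$. Hence $\Omega=\bigcap_n\{m_n=n\varepsilon\}$ is closed.

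Let $x\in\Omega$. For $y$ near $x$ we have $m_0(y)\neq m_1(y)$, which forces $v_y(f)\geq0$. Moreover $v_x(f)$ has a positive coordinate in a position before $j$, and so does $v_y(f)$ for $y$ near $x$. A lexicographically nonnegative vector with a nonzero coordinate before position $j$ exceeds every $n\varepsilon$. Thus $\Omega$ is also open.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of Euclidean path connectivity in~\cite[Section 2.2]{FR} uses the map sending a weight to the corresponding monomial valuation. This map is not continuous, because the lexicographic minimum is not continuous in the Euclidean topology. The Euclidean path connectivity of tropicalizations~\cite[Theorem A]{FR} can instead be deduced from their definable connectivity~\cite[Theorem B]{FR}, since lexicographic polyhedra are convex subsets of Euclidean space.
\end{remark}

\section{Tropicalization and the countability hypotheses}\label{sec:last}

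\subsection{Completed tropicalization}
Let $X\subset\mathbb G_{\mathrm m}^d$ be a closed subvariety, and let $\Trop(X)$ be the definable set of coordinatewise valuations of its points. We place it in $[0,\infty]^{2d}$ by taking positive and negative parts. When $\Gamma\subset\RR^{(k)}$, its $\RR^{(k)}$-points form the tropicalization of~\cite{FR}. Its $\Gamma$-points form a dense subspace of $\Trop(X)^\an$, and in rank one $\Trop(X)^\an$ is the usual tropical variety in $\RR^d$.

\begin{proposition}
The map $X^\an\to\Trop(X)^\an$ is a continuous surjection. If $\Gamma$ is countable, then $\Trop(X)^\an$ is homeomorphic to the tropicalization of a variety over a rank-$1$ field, and it is path connected when $X$ is geometrically connected.
\end{proposition}

\begin{proof}
Continuity is clear. Given $y\in\Trop(X)^\an$, choose any type $x$ on $X$ above it. The valuations of the torus coordinates at $x$ are bounded by elements of $\Gamma$, so $\red(x)$ lies in the torus, and hence in $X^\an$. As $\st$ is injective on $\Gamma_y$, the point $\red(x)$ maps to $y$. The homeomorphism is obtained as in the proof of Theorem~\ref{thm:transfer}, with $\Trop(\mathcal X_\sigma)$ in place of $P_\sigma$. Path connectivity follows from Theorem~\ref{thm:A}.
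\end{proof}

\subsection{Necessity of the hypotheses}
Some restriction on $\Gamma$ is needed in Theorem~\ref{thm:A}. A path from $1$ to $0$ in $(\mathbb A^1)^\an$, followed by $\max(v(z),0)$, maps $[0,1]$ onto the Dedekind completion of $\Gamma_{\geq0}\cup\{\infty\}$. For $\Gamma=\RR^{(2)}$ this completion contains uncountably many disjoint open intervals, so no such path exists. We finish by showing that countability of $\Gamma$ does not suffice for Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $K=\QQ_p((t))$, with $\nu(p)=1$, and call a value \emph{large} if it exceeds every integer. Thus $\nu(t)$ is large. Let $X=\PP^2_K$, with affine coordinates $z_1,z_2$. If the compact space $X^\an$ had the homotopy type of a CW complex, its identity would be homotopic to a map factoring through a finite complex. So suppose that $\Phi:X^\an\times[0,1]\to X^\an$ is a homotopy from the identity to a map with metrizable image.

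Restricting types to $\QQ$ and applying $\red$ over $\QQ$ gives a map $\pi$ from $X^\an$ to the metrizable Berkovich plane $(\PP^2_\QQ)^\an$. It is continuous by \eqref{eq:red}. For $a\in\ZZ_p^2\subset X(K)$, we have $\pi(x)=\pi(a)$ exactly when $v_x(z_1-a_1)$ and $v_x(z_2-a_2)$ are both large.

The maps $\pi\Phi$ and $\Phi(\cdot,1)$ go from compact spaces to metrizable ones. Hence there are countably many inequalities $\alpha<\beta$ whose truth values at $x$ determine $\Phi(x,1)$ and every $\pi\Phi(x,s)$. Their coefficients lie in $k((t))$ for some countable field $k\subset\QQ_p$. Let $\mathcal G\subset\ZZ_p^2$ be the set of points with coordinates algebraically independent over $k$. It is a dense $G_\delta$ for the $p$-adic topology.

Let $a\in\mathcal G$ and $\pi(x)=\pi(a)$. Write a nonzero $f\in k((t))[z_1,z_2]$ as $t^m(f_0+tg)$, with $0\neq f_0\in k[z_1,z_2]$ and $g\in k[[t]][z_1,z_2]$. Then $f_0(a)\neq0$, while $v_x(f_0-f_0(a))$ and $v_x(tg)$ are large. So $v_x(f)=\nu(f(a))$. Consequently
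\begin{equation}\label{eq:fiber}
\Phi(x,1)=\Phi(a,1),\qquad \pi\Phi(x,s)=\pi\Phi(a,s)\quad\text{for all }s.
\end{equation}
If a sequence in $\ZZ_p^2$ tends $p$-adically to $a$, all its cluster points in $X^\an$ lie over $\pi(a)$. So \eqref{eq:fiber} shows that $a\mapsto\pi\Phi(a,s)$ is $p$-adically continuous on $\mathcal G$. The function
\[
\sigma(a)=\max\{s:\ \pi\Phi(a,s')=\pi(a)\text{ for all }s'\leq s\}
\]
is therefore upper semicontinuous on $\mathcal G$. By Baire's theorem it has a point of continuity. Fix such a point $a$, and put $s_*=\sigma(a)$ and $d_i(x)=v_x(z_i-a_i)$. Consider the closed set and the open set
\[
Z_1=\{1\leq d_1\leq\nu(t),\ 2d_1\leq d_2\}\ \subset\ U_1=\{\tfrac12<d_1,\ 3d_1<2d_2\}.
\]
Define $Z_2\subset U_2$ by exchanging the indices. The sets $U_1$ and $U_2$ are disjoint.

Choose $a^{(n)}\in\mathcal G$ with $d_1(a^{(n)})=n$ and $d_2(a^{(n)})=2n$, for $n\geq1$, and let $x_1$ be a cluster point of this sequence in $X^\an$. Then $x_1\in Z_1$ and $\pi(x_1)=\pi(a)$. If $s<s_*$, then $\sigma(a^{(n)})>s$ for all sufficiently large $n$. For these $n$, the point $\Phi(a^{(n)},s)$ lies over $\pi(a^{(n)})$, and so belongs to $Z_1$. Hence $\Phi(x_1,s)\in Z_1$ for all $s\leq s_*$. In the same way we obtain a point $x_2$ over $\pi(a)$ with $\Phi(x_2,s_*)\in Z_2$.

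If $s_*=1$, this contradicts \eqref{eq:fiber}. Otherwise we can choose $s>s_*$ such that $\pi\Phi(a,s)\neq\pi(a)$ and $y_i=\Phi(x_i,s)\in U_i$ for $i=1,2$. By \eqref{eq:fiber}, we have $\pi(y_1)=\pi(y_2)=\pi\Phi(a,s)$. Approximating $a_j$ by integers, we see that $d_j(y_1)$ and $d_j(y_2)$ have the same standard part $r_j\in\RR\cup\{\infty\}$ over $\QQ$. The inequalities defining $U_1$ and $U_2$ give
\[
r_1,r_2\geq\tfrac12,\qquad 3r_1\leq2r_2,\qquad 3r_2\leq2r_1.
\]
Thus $r_1=r_2=\infty$. This says that $\pi\Phi(a,s)=\pi(a)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} O.~Amini and H.~Iriarte, \emph{Geometry of higher rank valuations}, arXiv:2208.06237.

\bibitem{Ban} S.~D.~Banerjee, \emph{Tropical geometry over higher dimensional local fields}, J. Reine Angew. Math. 698 (2015), 71--87.

\bibitem{BF} A.~Berarducci and A.~Fornasiero, \emph{O-minimal cohomology: finiteness and invariance results}, arXiv:0705.3425.

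\bibitem{Ber90} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Ber99} V.~G.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999), 1--84.

\bibitem{CC} M.~Carral and M.~Coste, \emph{Normal spectral spaces and their dimensions}, J. Pure Appl. Algebra 30 (1983), 227--235.

\bibitem{CEY} P.~Cubides Kovacsics, M.~Edmundo and J.~Ye, \emph{Cohomology of algebraic varieties over non-archimedean fields}, arXiv:2005.11229.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{DHLY} A.~Ducros, E.~Hrushovski, F.~Loeser and J.~Ye, \emph{Tropical functions on a skeleton}, arXiv:2210.04003.

\bibitem{EKL} M.~Einsiedler, M.~Kapranov and D.~Lind, \emph{Non-Archimedean amoebas and tropical varieties}, J. Reine Angew. Math. 601 (2006), 139--157.

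\bibitem{FR} T.~Foster and D.~Ranganathan, \emph{Hahn analytification and connectivity of higher rank tropical varieties}, arXiv:1504.07207. Our citations refer to the arXiv text.

\bibitem{FR2} T.~Foster and D.~Ranganathan, \emph{Degenerations of toric varieties over valuation rings}, arXiv:1508.04057.

\bibitem{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge Univ. Press, 2008.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{HL} E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem{HLP} E.~Hrushovski, F.~Loeser and B.~Poonen, \emph{Berkovich spaces embed in Euclidean spaces}, Enseign. Math. 60 (2014), 273--292.

\bibitem{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

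\bibitem{Whi} H.~Whitney, \emph{Regular families of curves}, Ann. of Math. 34 (1933), 244--270.

\end{thebibliography}

\end{document}
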